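\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Linearly dependent configurations in dense subsets of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgain and Graham showed that a non-spherical finite set can be avoided at infinitely many separated scales by a single dense subset of $\R^d$. We prove that on the round sphere this fails for every minimal non-spherical set $X$, the basic case being a geodesic three-term progression. If $X$ has $k$ points and $d\ge\max(5,k)$, then a set $A\subseteq S^d$ of measure $\de$ contains a proportion at least $\de^k-\eps$ of the copies of the dilate $X_\la$, for all $\la$ outside $\eps^{-C}$ intervals of the form $[\mu^2,\mu]$. For progressions, both the shape of these intervals and the polynomial bound are necessary. We also show that any $2m$ points in general position on a small $(m-1)$-sphere, for instance any quadrilateral on a small circle, occur with probability bounded below in dense subsets of high-dimensional spheres. The proofs combine a deformation of Gram matrices with the Stein--Tomas theorem and a selection of wave packets.
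\end{abstract}
\maketitle

\section{Introduction.}

Density theorems in geometric Ramsey theory assert that a set filling a positive proportion of some space must contain prescribed finite patterns. Which patterns are forced depends on the geometry of that space. In this note the space is the unit sphere $S^d\subset\R^{d+1}$, and the patterns are linearly dependent sets, such as three equally spaced points on a great circle.

The Euclidean case is well understood. A planar set of positive upper density realizes every large distance, by work of Furstenberg, Katznelson and Weiss \cite{FKW}, Falconer and Marstrand \cite{FM}, and Bourgain \cite{Bo}. Bourgain extended this to non-degenerate simplices in higher dimensions. His proof shows that a dense subset of the unit cube can avoid a simplex at only boundedly many separated scales.

Bourgain also observed that three-term progressions behave differently. The second difference of $|x|^2$ along a progression with step $y$ equals $2|y|^2$. Confining $|x|^2$ to a short arc modulo $1$ therefore confines $2|y|^2$ as well. Graham found the general form of this obstruction. A set is called \emph{spherical} if it lies on some Euclidean sphere.

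\begin{theorem}[Graham \cite{Gr}]\label{graham}
For every finite non-spherical $X\subset\R^d$, some set of positive upper density in $\R^d$ avoids all congruent copies of $\la X$ for a set of $\la$ of positive lower density.
\end{theorem}

Magyar and Sun \cite{MS} recently proved that, in high dimensions, there is no other obstruction. Cook, Magyar and Pramanik \cite{CMP} showed that the obstruction for three-term progressions disappears in high dimensions when gaps are measured in $\ell^p$, $1<p<\infty$, $p\ne2$.

Less is known on $S^d$, where two questions arise. The first is the analogue of Bourgain's: must a dense set contain a configuration at all but boundedly many scales? Castro-Silva \cite{CS} proved this for linearly independent configurations of at most $d$ points, with exponential decay of the density in the number of forbidden scales. His theorem leaves open whether Theorem \ref{graham} has a counterpart on the sphere.

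The second question is which fixed configurations occur in every dense subset of $S^d$ once $d$ is large. For colourings it goes back to Graham \cite{Gr83}. It was answered for simplices by Matou\v{s}ek and R\"odl \cite{MR}, and for solvable transitive sets by P\'alv\"olgyi \cite{Pa}, who asks for a density version. Guruswami and Li \cite{GL} obtained density results for a class of configurations containing the regular simplices. Cyclic quadrilaterals, which need not embed in any transitive set, were recently shown to be Ramsey in Euclidean space \cite{OAI}. That result concerns colourings and does not prescribe the radius of the ambient sphere.

We settle the first question for every minimal non-spherical set, in dimensions at least $\max(5,|X|)$, and the answer is opposite to the Euclidean one. The reason is that a geodesic progression of gap $\la$ satisfies
\begin{equation}\label{rel}
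x+z=(2\cos\la)\,y.
\end{equation}
Plane waves obstruct this equation for each single $\la$. But the ratio of their frequencies determines $\la$, and a bounded function has room for only a few such ratios.

We also settle the second question for sets of at most $2m$ points in general position in an $m$-dimensional affine subspace. For arbitrary configurations both questions remain open.

\section{Main results}

Let $\si$ be the uniform probability measure on $S^d$. If $y_1,\dots,y_k\in S^d$ have Gram matrix $G$, put
\[
\NN_G(f_1,\dots,f_k)=\int_{O(d+1)}\prod_{i=1}^k f_i(Uy_i)\,dU .
\]
This depends only on $G$. We write $\NN_G(f)$ when all the functions equal $f$, and $\NN_G(A)$ when $f=\1_A$. Each $Uy_i$ is uniformly distributed, so we may assume that all sets and functions are Borel.

A set is \emph{minimal non-spherical} if it is not spherical but all its proper subsets are. By \cite{EGMRSS}, a finite set $\{p_i\}$ is spherical if and only if each of its affine relations $(a_i)$ satisfies $\sum a_i|p_i|^2=0$. The affine relations are spanned by those of minimal support. Hence a minimal non-spherical set may be written as $X=\{p_1,\dots,p_k\}\subset\R^{k-2}$, where any $k-1$ of the points are affinely independent and
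\begin{equation}\label{circuit}
\sum a_i=0,\qquad \sum a_ip_i=0,\qquad \sum a_i|p_i|^2\ne0,
\end{equation}
with all $a_i\neq0$ and $a_k=1$. Its dilates on the sphere are defined by the exponential map:
\[
X_\la=\Big\{\Big(\cos(\la|p|),\ \sin(\la|p|)\frac{p}{|p|}\Big):p\in X\Big\}\subset S^{k-2},
\]
where $p=0$ gives the point $(1,0)$. Let $G_\la$ be the Gram matrix of $X_\la$, and let $\NN_\la=\NN_{G_\la}$. For $X=\{-1,0,1\}$ this counts geodesic progressions of gap $\la$. Finally, partition $(0,1/2]$ into the intervals
\[
I_h=\big(2^{-2^{h+1}},\,2^{-2^h}\big],\qquad h=0,1,2,\dots
\]

\begin{theorem}\label{thmA}
Let $X\subset\R^{k-2}$ be a minimal non-spherical set of $k$ points. There is $C=C(X)$ such that, for all $d\ge\max(5,k)$, all measurable $A\subseteq S^d$ and all $0<\eps<1/2$, the inequality
\[
\NN_\la(A)\ge\si(A)^k-\eps
\]
holds for every $\la\in(0,1/2]$ outside at most $\eps^{-C}$ of the intervals $I_h$.
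\end{theorem}

\begin{theorem}\label{thmB}
Let $Y$ be a set of at most $2m$ unit vectors, with Gram matrix $G$, whose affine hull $\Pi$ has dimension $m$. Suppose that any $m+1$ of the vectors are affinely independent.
\begin{enumerate}[(i)]
\item If $0\notin\Pi$, then for each $\de>0$ there are $\gamma>0$ and $d_0$ such that $\NN_G(A)\ge\gamma$ whenever $d\ge d_0$ and $A\subseteq S^d$ has $\si(A)\ge\de$.
\item If $0\in\Pi$, then there is $\de>0$ such that, for all large $d$, some $A\subseteq S^d$ with $\si(A)\ge\de$ contains no congruent copy of $Y$.
\end{enumerate}
\end{theorem}

{\em Remarks:}
\begin{enumerate}[(a)]
\item Theorem \ref{thmA} is false in the unit cube. Rescaling Theorem \ref{graham} gives sets of measure bounded below that miss a dilate in each of arbitrarily many $I_h$.
\item For progressions, the intervals $[\mu^2,\mu]$ cannot be shortened to $[\mu^{1+o(1)},\mu]$. Moreover, the largest measure of a set avoiding $J$ gaps with $\la_{j+1}\le\la_j^2$ lies between $1/(20J)$ and $CJ^{-\gamma}$ for some $\gamma>0$. See Theorem \ref{thmC} and Section \ref{examples}. It is thus neither bounded below, as in flat space, nor exponentially small, as for independent configurations.
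\item No three points of a sphere are collinear. So Theorem \ref{thmB} and its proof decide the second question for all sets of at most four points. Five points on a circle are not covered.
\item We do not treat longer progressions, or three-term progressions in dimensions $2$, $3$ and $4$.
\end{enumerate}

\subsection{Overview of proof}
Theorem \ref{thmB} is proved in Section \ref{small}. Theorem \ref{thmA} follows from a bound for the total deficit over a sequence of scales.

\begin{theorem}\label{thmC}
For $X$ as above there are $C,\gamma>0$ with the following property. If $d\ge\max(5,k)$, $A\subseteq S^d$ is measurable, $0<\la_1\le1/2$ and $0<\la_{j+1}\le\la_j^2$, then
\[
\sum_{j=1}^J\big(\si(A)^k-\NN_{\la_j}(A)\big)_+\le CJ^{1-\gamma}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose the inequality fails somewhere in each of $2J$ intervals $I_h$. Keep $J$ of them with $h$ of the same parity, and choose a point of failure in each. These points satisfy $\la_{j+1}\le\la_j^2$. Hence $J\eps\le CJ^{1-\gamma}$, that is, $J\le(C/\eps)^{1/\gamma}$.
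\end{proof}

Both $\si(A)$ and $\NN_\la(A)$ are averages of the same quantities over great subspheres of dimension $\max(5,k)$. By Jensen's inequality it suffices to prove Theorem \ref{thmC} for $d=\max(5,k)$. We fix this value throughout its proof, so that implicit constants depend only on $X$.

We compare the exact count with a smoothed one, extract a main term, and sum the remainder over the scales by a time-frequency estimate. This scheme is that of \cite{CMP}, and goes back in part to \cite{Bo}.

\subsubsection{A smoothed counting function}
For a $k\times k$ matrix $G$, let $G'$ be its upper left block of size $k-1$.

\begin{lemma}\label{geom}
There are $\la_0,\kappa_0>0$ such that the following hold for $0<\la\le\la_0$.
\begin{enumerate}[(i)]
\item The points $y_i$ of $X_\la$ satisfy a unique relation $\sum c_iy_i=0$ with $c_k=1$. Moreover $|c_i|\approx1$ and $|\sum c_i|\approx\la^2$.
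\item Let $\VV$ be the space of symmetric matrices $H$ with zero diagonal and $Hc=0$. If $H\in\VV$ and $|H|\le\kappa_0$, then $G=G_\la+\la^2H$ is positive semidefinite of rank $k-1$, and $\det G'\approx\la^{2(k-2)}$.
\end{enumerate}
\end{lemma}

An element of $\VV$ is determined by $H'$, subject to the one condition $\sum_{i,l<k}c_ic_lH_{il}=0$. Thus $\dim\VV=k(k-3)/2$.

Fix a smooth function $0\le\Omega\le1$ on symmetric matrices, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Given a large parameter $L$, put $\omega(G)=\Omega(L\la^{-2}(G-G_\la))$ and
\begin{equation}\label{defM}
\MM_\la(f_1,\dots,f_k)=\frac1Z\int_{G_\la+\VV}\NN_G(f_1,\dots,f_k)\,\omega(G)\,(\det G')^{\frac{d+1-k}2}\,dG .
\end{equation}
Here $dG$ is Lebesgue measure, or a point mass if $k=3$, and $Z$ is chosen so that $\MM_\la(1)=1$. By Lemma \ref{geom},
\begin{equation}\label{Z}
Z\approx(\la^2/L)^{k(k-3)/2}\la^{(k-2)(d+1-k)}=L^{-k(k-3)/2}\la^{(k-2)d-2}.
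\end{equation}

\begin{prop}\label{error}
If $0\le f\le1$, then $|\NN_\la(f)-\MM_\la(f)|\ls1/L$.
\end{prop}

Divide the faces of $[-1,1]^{d+1}$ into dyadic cubes of side $2^{-n}$, and project these radially to $S^d$. This gives nested partitions $\QQ_n$ into \emph{cells} of diameter $\ls2^{-n}$ and measure $\approx2^{-nd}$. Assume $L\le\la^{-1/2}$, and define $n(\la)$ by $2^{-n(\la)}\le L\la<2^{1-n(\la)}$. Writing $\de_Q$ for the mean of $f$ on $Q$, set
\[
\EE_\la(f)=\sum_{Q\in\QQ_{n(\la)}}\big|\MM_\la(f\1_Q)-\de_Q^k\,\MM_\la(\1_Q)\big|.
\]

\begin{prop}\label{main}
If $0\le f\le1$, then $\MM_\la(f)\ge(\int f\,d\si)^k-\EE_\la(f)-O(1/L)$.
\end{prop}

\subsubsection{Summation over the scales}
The next estimate is the only place where the last condition in \eqref{circuit} is used.

\begin{prop}\label{tf}
There is $0<\gamma<1$ such that the following holds for large $J$ and $L=J^\gamma$. For any sequence of at most $J$ scales with $\la_j\le J^{-2}$ and $\la_{j+1}\le\la_j^2$, and any $0\le f\le1$,
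\[
\sum_j\EE_{\la_j}(f)\ls J^{1-\gamma}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmC}]
We may assume that $J$ is large. At most $O(\log J)$ of the scales exceed $J^{-2}$, and each of them contributes at most $1$. For the other scales, Propositions \ref{error} and \ref{main} bound the deficit by $\EE_{\la_j}(\1_A)+O(J^{-\gamma})$. Now apply Proposition \ref{tf}.
\end{proof}

\section{The main term}

\begin{proof}[Proof of Lemma \ref{geom}]
Dividing the last $k-2$ coordinates of each $y_i$ by $\la$ preserves linear relations and gives the vectors $(1,p_i)+O(\la^2)$. Any $k-1$ of the vectors $(1,p_i)$ form a basis. By Cramer's rule the relation is unique and $c_i=a_i+O(\la^2)$. Its first coordinate gives
\[
\sum c_i=\sum c_i\big(1-\cos(\la|p_i|)\big)=\tfrac12\la^2\sum a_i|p_i|^2+O(\la^4).
\]
This proves (i).

For (ii), note that $(G_\la)_{il}=1-\frac12\la^2|p_i-p_l|^2+O(\la^4)$. Write the form $G'$ in the basis consisting of $e_1$ and $(e_i-e_1)/\la$, $2\le i<k$. Up to an error $O(\la+|H|)$, it becomes the direct sum of $1$ and the Gram matrix of the independent vectors $p_i-p_1$. So $G'$ is positive definite with the stated determinant. Since $Gc=0$ and $c_k=1$, the form $G$ is congruent to $G'\oplus0$.
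\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
The form $\MM_\la$ integrates against a probability measure on $k$-tuples of diameter $O(\la)$ whose marginals equal $\si$. Let $n=n(\la)$. The boundaries of the cells of $\QQ_n$ lie in $O(2^n)$ great hyperspheres. Hence the tuple lies in a single cell with probability $1-O(2^n\la)=1-O(1/L)$. In other words, the non-negative numbers $\si(Q)-\MM_\la(\1_Q)$ have sum $O(1/L)$. Therefore
\[
\MM_\la(f)\ge\sum_Q\MM_\la(f\1_Q)\ge\sum_Q\de_Q^k\,\si(Q)-O(1/L)-\EE_\la(f),
\]
and Jensen's inequality finishes the proof.
\end{proof}

\section{Error estimates}

In this section we deform Gram matrices by moves that involve only a two-point correlation. The two lemmas below hold in all the dimensions stated in them. For functions $\alpha,\beta$ on $S^n$, let $T_t(\alpha,\beta)$ be the mean of $\alpha(u)\beta(u')$ over pairs with $u\cdot u'=t$. Part (ii) of the next lemma is a qualitative form of a theorem of Guruswami and Li \cite{GL}. It is needed only in Section \ref{small}.

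\begin{lemma}\label{two}
Let $n\ge3$ and $0\le\alpha,\beta\le1$.
\begin{enumerate}[(i)]
\item If $-1<t<t'<1$, then $|T_t(\alpha,\beta)-T_{t'}(\alpha,\beta)|\le\int_t^{t'}2(1-s^2)^{-1}\,ds$.
\item If $\alpha$ and $\beta$ have mean at least $\eta>0$, $|t|\le1-\kappa$ and $n\ge n_0(\eta,\kappa)$, then $T_t(\alpha,\beta)\ge\frac12\eta^{2/\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By averaging over great $3$-spheres, it suffices to prove (i) for $n=3$. There $T_t$ acts on spherical harmonics of degree $l$ by the multiplier
\[
P_l(\cos\vartheta)=\frac{\sin((l+1)\vartheta)}{(l+1)\sin\vartheta}.
\]
Its derivative in $\vartheta$ is at most $2/\sin\vartheta$ in absolute value. So $|P_l'(t)|\le2/(1-t^2)$, and (i) follows from Parseval's identity.

For (ii), let $g,g'$ be standard Gaussian vectors in $\R^{n+1}$ with correlation $t$. Borell's reverse hypercontractive inequality \cite{Bor} states that $\E F(g)F'(g')\ge\|F\|_\kappa\|F'\|_\kappa$ for $F,F'\ge0$ and $|t|\le1-\kappa$. Apply it to $\alpha(g/|g|)$ and $\beta(g'/|g'|)$. This gives $\E\,T_\tau(\alpha,\beta)\ge\eta^{2/\kappa}$, where $\tau$ is the cosine of the angle between $g$ and $g'$. As $n\to\infty$ we have $\tau\to t$ in probability, uniformly in $t$. Now use (i).
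\end{proof}

\begin{lemma}\label{move}
Let $G$ be the Gram matrix of $k$ points of $S^d$, and let $r$ be its rank. Let $v,w$ be non-zero vectors in the range of $G$ with disjoint supports, and put $G(s)=G+s(vw^T+wv^T)$. There is a non-constant affine function $t(s)$ such that $G(s)$ is positive semidefinite of rank $r$ exactly when $|t(s)|<1$. For such $s$ and $0\le f\le1$,
\[
\NN_{G(s)}(f)=\E\,T_{t(s)}(\alpha,\beta),
\]
where $0\le\alpha,\beta\le1$ are random functions on $S^{d-r+2}$ whose joint law does not depend on $s$.
\end{lemma}

\begin{proof}
Let $E$ be the span of the points $y_i$. There are independent linear functionals $\ell,\ell'$ on $E$ with $v_i=\ell(y_i)$ and $w_i=\ell'(y_i)$. Let $V$ be their common kernel. Let $z,z'$ be the basis of $E\cap V^\perp$ dual to $\ell,\ell'$. Then
\[
y_i=x_i+v_iz+w_iz',\qquad x_i\in V.
\]
Adding $s$ to the inner product of $z$ and $z'$, and changing nothing else, turns $G$ into $G(s)$. The modified form on $E$ is positive definite exactly when $t(s)=(z\cdot z'+s)/(|z||z'|)$ lies in $(-1,1)$.

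Rotate the modified configuration at random, and condition on the restriction of the rotation to $V$. The directions of $z$ and $z'$ then form a uniform pair $(u,u')$ with inner product $t(s)$, in a space of dimension $d-r+3$. The points with $w_i=0$ do not depend on $u'$. The others have $v_i=0$ and do not depend on $u$. Let $\alpha$ and $\beta$ be the products of $f$ over these two groups of points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{error}]
For $k=3$ there is nothing to prove, so let $k\ge4$. We first claim that the symmetric matrices with zero diagonal and zero row sums are spanned by the symmetrizations of $(e_i-e_j)(e_l-e_m)^T$, with $i,j,l,m$ distinct.

Indeed, suppose that such a matrix $H$ is orthogonal to all of these. Then $H_{il}-H_{jl}=H_{im}-H_{jm}$ for distinct indices. Summing over $m\notin\{i,j,l\}$ gives $(k-3)(H_{il}-H_{jl})=-(H_{il}-H_{jl})$. Each column is therefore constant off the diagonal, and so $H=0$.

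Choose a basis from this spanning set, and multiply its elements on both sides by $\operatorname{diag}(c_i^{-1})$. We obtain a basis $\{H_\nu\}$ of $\VV$, uniformly well conditioned in $\la$. Each $H_\nu$ equals $vw^T+wv^T$ for some $v,w\in c^\perp$ with disjoint supports.

Let $G\in G_\la+\VV$ be within $\kappa_0\la^2/2$ of $G_\la$. Its range is $c^\perp$, so Lemma \ref{move} applies to $G+sH_\nu$, with $d-r+2\ge3$. By Lemma \ref{geom} there is $s_0\approx\la^2$ such that $|t(s)|<1$ for $|s|\le2s_0$. For $|s|\le s_0$ we then have $1-t(s)^2\ge s_0|t'|$, where $t'$ is the slope of $t$. Lemma \ref{two}(i) gives
\[
|\NN_{G+sH_\nu}(f)-\NN_G(f)|\le2|s|/s_0\qquad(|s|\le s_0).
\]
Any $G\in G_\la+\VV$ in the support of $\omega$ is reached from $G_\la$ by $O(1)$ such moves, each with $|s|\ls\la^2/L$. Hence $|\NN_G(f)-\NN_\la(f)|\ls1/L$. Now average over $G$.
\end{proof}

\section{A time-frequency estimate}

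Write $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\int f(y)e(-\xi\cdot y)\,d\si(y)$. The Stein--Tomas theorem \cite[Chapter IX]{St} states that
\begin{equation}\label{ST}
\|\widehat f\|_{L^q(\R^{d+1})}\ls\|f\|_{L^2(\si)},\qquad q=2+\frac4d .
\end{equation}
Since $d\ge5$ we have $q<3\le k$. Put $\theta=1-q/k>0$. We use \eqref{ST} in place of Plancherel's theorem, as restriction estimates are used in \cite{Gre}. A related analysis of configurations with one relation, over finite fields, appears in \cite{LMP}.

We also need the bound
\begin{equation}\label{cell}
|\widehat{\1_Q}(\xi)|\ls|\xi|^{-1}\qquad\text{for every cell }Q.
\end{equation}
To see this, note that $Q$ is the trace of a pointed convex cone, so it meets each meridian through $\xi/|\xi|$ in an arc. On that arc we integrate $e(-|\xi|t)(1-t^2)^{(d-2)/2}$ over an interval of $t$. One integration by parts gives \eqref{cell}.

Let $\Gamma_\la$ be the set of tuples $(\xi_1,\dots,\xi_k)$ such that, for some $\xi\in\R^{d+1}$,
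\begin{equation}\label{Gamma}
|\xi_i-c_i\xi|\le\la^{-2}\qquad(1\le i\le k).
\end{equation}

\begin{lemma}\label{inverse}
There is $C_1=C_1(X)$ such that, if $Q\in\QQ_{n(\la)}$ and $|f_i|\le\1_Q$, then
\[
|\MM_\la(f_1,\dots,f_k)|\le L^{C_1}\si(Q)\Big(\la+\sup_{\Gamma_\la}\prod_{i=1}^k\Big(\frac{|\widehat{f_i}(\xi_i)|}{\si(Q)}\Big)^\theta\Big).
\]
\end{lemma}

\begin{proof}
Let $\phi_\eps$ be a smooth, non-negative, radial, compactly supported approximate identity on $\R^{d+1}$. Write $\omega(y)$ for the value of $\omega$ at the Gram matrix of $y=(y_1,\dots,y_k)$. We claim that, for continuous $f_i$,
\begin{equation}\label{limit}
\lim_{\eps\to0}\int\omega(y)\,\phi_\eps\Big(\sum c_iy_i\Big)\prod f_i(y_i)\,d\si(y_i)=K Z\,\MM_\la(f_1,\dots,f_k),
\end{equation}
where $K\approx1$.

Put $x=-\sum_{i<k}c_iy_i$ and integrate in $y_k$ first. In the limit this sets $y_k=x/|x|$ and leaves the factor $\si*\phi_\eps(x)$. As a function of $|x|$, this factor tends to a constant multiple of the point mass at $1$. The Gram matrix $G'$ of the independent vectors $y_1,\dots,y_{k-1}$ has a density proportional to $(\det G')^{(d+1-k)/2}$ in its off-diagonal entries \cite[\S5.1]{Mu}. Given $G'$, these vectors are a uniform rotation of a fixed tuple. Finally, $|x|^2$ is an affine function of $G'$ with gradient of size $\approx1$, and the hyperplane $|x|^2=1$ parametrizes $G_\la+\VV$. This proves \eqref{limit}.

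Fix $y_Q\in Q$ and put $z_i=(y_i-y_Q)/\la$. Since $y_i\cdot y_l=1-\frac12\la^2|z_i-z_l|^2$, on a neighbourhood of $Q^k$ we can write $\omega(y)=W(z)$. Here $W$ is smooth and supported in $|z|\ls L$, and its derivatives of order $l$ are $O_l(L^{2l})$. In particular
\begin{equation}\label{W}
\int(1+|\zeta|)\,|\widehat W(\zeta)|\,d\zeta\le L^{O(1)},
\end{equation}
where $\widehat W$ is the Euclidean Fourier transform. Expanding $W$ and $\phi_\eps$ in \eqref{limit} by Fourier inversion gives
\begin{equation}\label{four}
|\MM_\la(f_1,\dots,f_k)|\ls\frac1Z\int|\widehat W(\zeta)|\int\prod_i|\widehat{f_i}(c_i\xi-\zeta_i/\la)|\,d\xi\,d\zeta
\end{equation}
for continuous $f_i$ supported near $Q$. This extends to all $|f_i|\le\1_Q$ by bounded almost everywhere approximation. The left side converges because the marginals of $\MM_\la$ equal $\si$. The right side converges because \eqref{ST} implies $\|\widehat f\|_k\ls\|f\|_2$.

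For fixed $\zeta$, let $\si(Q)^kS(\zeta)$ be the supremum of the product in \eqref{four}, so that $S(\zeta)\le1$. By H\"older's inequality and \eqref{ST}, the inner integral is
\[
\ls\big(\si(Q)^kS(\zeta)\big)^\theta\si(Q)^{q/2}
=S(\zeta)^\theta\si(Q)^{k-1-2/d}
\ls S(\zeta)^\theta\,\si(Q)\,(L\la)^{(k-2)d-2}.
\]
The power of $\la$ cancels against \eqref{Z}. If $|\zeta|\le1/\la$, the frequencies in \eqref{four} lie in $\Gamma_\la$. By \eqref{W}, the remaining $\zeta$ have total weight at most $\la L^{O(1)}$. The lemma follows.
\end{proof}

Now let $J$, $\la_j$ and $f$ be as in Proposition \ref{tf}, and let $\eta=J^{-1/(4k)}$. Call a cell $Q\in\QQ_{n(\la_j)}$ \emph{resonant at level $j$} if \eqref{Gamma} holds at the scale $\la_j$ for some frequencies with
\[
|\xi|>\la_j^{-d-3}\qquad\text{and}\qquad|\widehat{f\1_Q}(\xi_i)|\ge\tfrac12\eta\,\si(Q)\quad(1\le i\le k).
\]
Fix one such choice for each resonant cell. Let $R_j$ be the union of the cells that are resonant at level $j$. The selection in the next proof is a simple relative of the tree selection of Lacey and Thiele \cite{LT}.

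\begin{lemma}\label{resonant}
For large $J$ we have $\sum_j\si(R_j)\le8\eta^{-2}J^{1-1/k}$.
\end{lemma}

\begin{proof}
Put $D_j=\la_j^{-d-1}$. Go through the pairs $(Q,\xi_i)$ one at a time, in order of increasing level. Select a pair of level $j$ unless an already selected pair $(Q',\zeta)$ has $Q'\supseteq Q$ and $|\zeta-\xi_i|\le D_j$. Let $\Sigma$ be the sum of $\si(Q)$ over the selected pairs.

Attach to a selected pair $(Q,\zeta)$ the function $\1_Q(y)e(\zeta\cdot y)$. Consider two such functions whose cells meet, and suppose that the later one has cell $Q$ and level $j$. Then $Q$ is contained in the other cell. By \eqref{cell}, their inner product is $O(1/D_j)=O(J^{-2}\si(Q))$. A given pair has at most $kJ$ predecessors of this kind. Hence any combination $F$ of these functions with unimodular coefficients satisfies $\|F\|_2^2\le2\Sigma$. We can choose the coefficients so that $\langle f,F\rangle\ge\eta\Sigma/2$. It follows that $\Sigma\le8\eta^{-2}$.

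Let $N(y)$ be the number of selected pairs whose cell contains $y$, so that $\int N\,d\si=\Sigma$. If $y\in R_j$, then each of the $k$ frequencies of its cell lies within $D_j$ of the frequency of one of these $N(y)$ pairs. This assigns to the level $j$ a $k$-tuple of selected pairs.

We claim that different levels receive different tuples. Suppose that $j<j'$ receive the same one, and mark the data of level $j'$ by primes. Then
\[
|c_i\xi-c_i'\xi'|\le4D_{j'}\qquad(1\le i\le k).
\]
Taking $i=k$ gives $|\xi-\xi'|\le4D_{j'}$. Summing over $i$ then gives
\[
\Big|\sum c_i-\sum c_i'\Big|\,|\xi'|\ls D_{j'} .
\]
By Lemma \ref{geom}(i), the first factor is $\gs\la_j^2\ge\la_{j'}$. Hence $|\xi'|\ls\la_{j'}^{-d-2}$, which contradicts the definition of resonance when $J$ is large.

So $y$ belongs to at most $\min(N(y)^k,J)\le J^{1-1/k}N(y)$ of the sets $R_j$. Integrating in $y$ proves the lemma.
\end{proof}

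\begin{proof}[Proof of Proposition \ref{tf}]
Fix $j$, and write $\la=\la_j$ and $n=n(\la)$. For $Q\in\QQ_n$ put $b_Q=(f-\de_Q)\1_Q$. The difference $\MM_\la(f\1_Q)-\de_Q^k\MM_\la(\1_Q)$ has absolute value at most $\si(Q)$. It is the sum of the $k$ terms $\MM_\la(g_1,\dots,g_k)$ with
\[
(g_1,\dots,g_k)=(\de_Q\1_Q,\dots,\de_Q\1_Q,\,b_Q,\,f\1_Q,\dots,f\1_Q).
\]
Call $Q$ \emph{bad} if, for one of these tuples, there is $(\xi_i)\in\Gamma_\la$ with $|\widehat{g_i}(\xi_i)|>\eta\,\si(Q)$ for all $i$. By Lemma \ref{inverse}, the cells that are not bad contribute $O(L^{C_1}(J^{-2}+\eta^\theta))$ to $\EE_\la(f)$. Let $Q$ be bad, and let $\xi$ be as in \eqref{Gamma}.

Suppose first that $|\xi|>\la^{-d-3}$. Then \eqref{cell} gives $|\widehat{\1_Q}(\xi_i)|\ls\la^3\si(Q)$ for all $i$. So no $g_i$ equals $\de_Q\1_Q$, and $|\widehat{f\1_Q}(\xi_i)|\ge\eta\,\si(Q)/2$ for all $i$. Thus $Q$ is resonant.

Suppose next that $|\xi|\le\la^{-d-3}$. Let $\E_n$ denote conditional expectation with respect to $\QQ_n$, and choose $n'$ with $2^{-n'}\approx\la^{d+4}$. Each function $e(\xi_i\cdot y)$ varies by $O(\la)$ on the cells of $\QQ_{n'}$. Since $|\widehat{b_Q}(\xi_i)|>\eta\,\si(Q)$ for some $i$, we get
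\[
\int_Q|\E_{n'}f-\E_nf|^2\,d\si\ge\tfrac14\eta^2\si(Q).
\]
Both $n$ and $n'$ are comparable to $\log(1/\la_j)$, which at least doubles with $j$. So the intervals $[n,n']$ have bounded overlap. By the orthogonality of martingale differences, bad cells of this second kind have total measure $O(\eta^{-2})$ over all levels.

Combining these bounds with Lemma \ref{resonant}, we obtain
\[
\sum_j\EE_{\la_j}(f)\ls JL^{C_1}\eta^\theta+\eta^{-2}J^{1-1/k}
=J^{1+C_1\gamma-\theta/(4k)}+J^{1-1/(2k)} .
\]
It remains to take $\gamma=\theta/(4k(C_1+1))$.
\end{proof}

\section{Configurations on a small sphere}\label{small}

Here we prove Theorem \ref{thmB}. The density Hales--Jewett theorem supplies copies at some uncontrolled scale, and the moves of Lemma \ref{move} carry these to the prescribed one. That there are enough moves is a classical fact about quadrics through $2m$ points, which goes back to Saint-Donat \cite{SD}. We include a proof.

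\begin{lemma}\label{quadrics}
Let $\RR\subseteq\R^{2m}$ be a subspace of dimension $m+1$ in which no non-zero vector has $m+1$ zero coordinates. The symmetric matrices with zero diagonal and range in $\RR$ are spanned by the matrices $vw^T+wv^T$, where $v,w\in\RR$ have disjoint supports.
\end{lemma}

\begin{proof}
Let $B$ be a symmetric bilinear form on $\RR$ that vanishes on all pairs with disjoint supports. By duality it suffices to show that $B(v,w)=\sum_j\beta_jv_jw_j$ for some numbers $\beta_j$.

For an $m$-set $I$ of indices, let $v^I\in\RR$ be a non-zero vector vanishing on $I$. Its support is $I^c$, and these vectors span $\RR$. Given $j\notin I$, let $\RR_{I,j}$ be the plane of vectors in $\RR$ that vanish on $I^c\setminus\{j\}$. On this plane, $B(v^I,w)=0$ whenever $w_j=0$. Hence
\[
B(v^I,w)=\beta_{j,I}\,v^I_jw_j\qquad(w\in\RR_{I,j})
\]
for some $\beta_{j,I}$.

Suppose that the $m$-sets $I$ and $I'$ together cover exactly the indices other than $j$. Then $v^{I'}\in\RR_{I,j}$ and $v^I\in\RR_{I',j}$, so symmetry gives $\beta_{j,I}=\beta_{j,I'}$. Two $m$-sets that avoid $j$ and differ in one element have a common partner $I'$ of this kind. Therefore $\beta_{j,I}=\beta_j$ does not depend on $I$.

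Now $B(v^I,w)=\sum_l\beta_lv^I_lw_l$ for all $w\in\RR_{I,j}$ and all $j\notin I$. For fixed $I$ these planes span $\RR$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) By adding points of the sphere that lie in $\Pi$, we may assume that $Y=\{y_1,\dots,y_k\}$ with $k=2m$, still in general position. Since $0\notin\Pi$, any $m+1$ of the $y_i$ are linearly independent. So the range $\RR$ of $G$ satisfies the hypothesis of Lemma \ref{quadrics}. It also contains the all-ones vector $\1$, because some linear functional equals $1$ on $\Pi$.

Let $\mathcal G$ be the set of positive semidefinite matrices with unit diagonal and range $\RR$. It is convex and relatively open. It contains $G^{(t)}=(1-t)\1\1^T+tG$ for $0<t\le1$.

The density Hales--Jewett theorem \cite{FK} gives $n=n(k,\de)$ such that every subset of $\{1,\dots,k\}^n$ of density at least $\de/2$ contains a combinatorial line. Regard $Y$ as a subset of $\R^{m+1}$, let $d+1\ge n(m+1)$, and map a word $w$ to the unit vector
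\[
y_w=n^{-1/2}(y_{w_1},\dots,y_{w_n}).
\]
A line with $h$ variable positions is mapped to a configuration with Gram matrix $G^{(h/n)}$. For a random rotation $U$, the set $\{w:Uy_w\in A\}$ has density at least $\de/2$ with probability at least $\de/2$. There are at most $(k+1)^n$ lines, so
\[
\NN_{G^{(h/n)}}(A)\ge\tfrac12\de(k+1)^{-n}\qquad\text{for some }1\le h\le n .
\]

By Lemma \ref{quadrics}, each of the $n$ matrices $G^{(h/n)}$ is joined to $G$ by a finite polygonal path in $\mathcal G$ whose segments are moves as in Lemma \ref{move}. Fix these paths, which do not depend on $d$ or $A$.

Suppose that the count is at least $\eta$ at the start of a segment. In the notation of Lemma \ref{move}, we then have $T_{t(0)}(\alpha,\beta)\ge\eta/2$ with probability at least $\eta/2$. On this event $\alpha$ and $\beta$ both have mean at least $\eta/2$. Let $|t|=1-\kappa$ at the end of the segment. For large $d$, Lemma \ref{two}(ii) shows that the count there is at least $\frac12(\eta/2)^{1+2/\kappa}$. Following the appropriate path gives $\NN_G(A)\ge\gamma$.

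(ii) Now there is a relation $\sum c_iy_i=0$ with $\sum c_i=1$. Choose $\eta>0$ with $\eta\sum|c_i|<1$, and let $A=\{x\in S^d:1\le\sqrt d\,x_1\le1+\eta\}$. The measure of $A$ tends to a positive limit as $d\to\infty$. For any points $x^{(i)}\in A$, the first coordinate of $\sum c_ix^{(i)}$ is positive. Hence $A$ contains no copy of $Y$.
\end{proof}

\section{Examples}\label{examples}

We finish by justifying Remark (b). Let $\|t\|$ be the distance from $t$ to the nearest integer. If $\ell$ is a linear functional and $x,y,z$ is a geodesic progression of gap $\la$, then \eqref{rel} gives
\[
\ell(x)-2\ell(y)+\ell(z)=-(2-2\cos\la)\,\ell(y).
\]
Consequently, for any $\beta$,
\begin{equation}\label{obs}
\|\ell-\beta\|\le\eta\ \text{ at }x,y,z\quad\Longrightarrow\quad\|(2-2\cos\la)\,\ell(y)\|\le4\eta .
\end{equation}
This is the spherical form of Bourgain's construction.

\begin{prop}
Let $d\ge2$.
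\begin{enumerate}[(i)]
\item For any $\la_1,\dots,\la_J\in(0,\pi)$, some subset of $S^d$ of measure at least $1/(20J)$ contains no geodesic progression with one of these gaps.
\item For each small $r$, some subset of $S^d$ of measure $\gs_d1$ misses a gap in every interval $[\mu,2\mu]\subseteq[2r^2,r]$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\eta=1/(20J)$ and $\ell(x)=Rx_1$. Let $E$ be the set where $\|(2-2\cos\la_j)\ell\|>4\eta$ for all $j$. For large $R$, equidistribution gives $\si(E)\ge1-8\eta J-o(1)\ge1/2$. For some $\beta$, the subset of $E$ where $\|\ell-\beta\|\le\eta$ has measure at least $\eta$. By \eqref{obs}, it contains no progression with gap $\la_j$.

(ii) Take a maximal $10r$-separated set of points $v$, and let $R=r^{-4}/5$. In the cap of radius $r$ about $v$, keep the points with $\|R\,x\cdot v-\beta_v\|\le1/20$. Choose $\beta_v$ so that at least a tenth of the cap is kept. The union $A$ of these sets has measure $\gs_d1$.

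A progression in $A$ of gap $\la\le r$ lies in a single cap. Put $\tau(\la)=(2-2\cos\la)R$. Then $\|\tau(\la)\,y\cdot v\|\le1/5$ by \eqref{obs}, while $\tau(\la)|1-y\cdot v|\le Rr^4/2=1/10$. Hence $\|\tau(\la)\|\le3/10$. On an interval $[\mu,2\mu]\subseteq[2r^2,r]$, the function $\tau$ increases by at least $2R\mu^2>1$. It therefore takes a value in $\mathbb Z+\frac12$ there, and the corresponding gap is missing.
\end{proof}

\end{document}
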